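# Synchronization of the Chua model from observations at arbitrary times, with applications to data assimilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In numerical experiments on the Chua model, nudging with discrete-time observations synchronizes only when the gap between observations is below about one-seventh of the Lyapunov time, and never when $z$ is observed. We prove that neither limit comes from a lack of information in the data. In any mixing chaotic regime, the values of any one of $x,y,z$ at *any* prescribed sequence of times tending to infinity determine the trajectory almost surely. A suitable slave then synchronizes exactly after finitely many observations. Without mixing, the same holds for all but countably many observational periods. These statements follow from a general theorem for piecewise smooth flows, in which the flow, the observed variable and the observation times are all fixed. The theorem applies unconditionally to the classical Lorenz attractor. With noisy periodic observations, the error is proportional to the noise level for a fraction of the time as close to one as we please.

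> A linear oscillator can hide from an observer who always looks at the wrong moments. We show that a mixing, dissipative, three-dimensional chaotic flow almost surely cannot, provided it is observable in continuous time. This remains true however rarely and irregularly the observer looks.

## I. Introduction

Sequential data assimilation can be viewed as synchronization of a model (the slave) with observations of the truth (the master). Nurujjaman *et al.* [1] studied it numerically for the Chua model, nudging one variable every $T_{\rm obs}$ time units. They found synchrony over a finite range of coupling constants for $x$ and $y$, and none for $z$. Synchrony disappeared once $T_{\rm obs}$ exceeded about $t_\lambda/7$, where $t_\lambda$ is the Lyapunov time.

Rigorous work on this problem is mainly of two kinds.

1. *The observations are frequent.* Impulsive synchronization of Chua and Lur'e systems [2,3], discrete data assimilation for the Lorenz model [4], and sampled-data observers [5,6] require an upper bound on the gap. Observability is also known to survive sufficiently fast sampling [7].

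2. *Something is generic.* Delay reconstruction theorems allow long gaps, but take the observed function or the flow to be generic [8–12]. This includes the almost sure version in [13]. For analytic systems one may instead take generic observation times [14]. None of these results decides the question for a given coordinate of a given model at given times. For that question there are criteria for linear systems [15,16], where resonant times do destroy observability.

Our aim is to remove both restrictions. To our knowledge, Theorem 1 is the first reconstruction theorem for chaotic flows that allows every schedule of observations, with no density, genericity or analyticity assumption.

The idea is as follows. If the data were ambiguous, there would be a local $C^1$ map $\psi$ exchanging trajectories with equal data. Lyapunov growth and dissipation force $\psi$ to preserve the direction of the flow, and mixing forces it to preserve the speed. The two signals then have the same time derivatives at the observation times, up to a time reversal that we exclude separately.

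The use of hyperbolicity to single out the flow direction is familiar from centralizers of Anosov flows [17]. Lemma 4 uses the covering count behind Ruelle's inequality [18], and is in the spirit of the decomposability bundle of [19].

Section II sets up the problem and checks our hypotheses for the Chua model. Section III contains the results and their proofs, and Sec. IV discusses their limits.

## II. The Chua model and synchronization

The dimensionless model is

$$
\dot x=a(y-x)-g(x),\qquad \dot y=\sigma[a(x-y)+z],\qquad \dot z=-c(y+r'z). \tag{1}
$$

Here $g$ is odd, continuous and piecewise linear. Its slopes are $-1$, $-b$ and $10$ on $|x|<1$, $1<|x|<10$ and $|x|>10$ respectively. As in [1], we take $a=1200/1245$, $\sigma\approx0.067$, $c\approx0.779$, $r'=85/1200$ and $b\approx0.636$. The equations printed in [1] differ in the sign of $x-y$ in the second equation and in a bracket in $g$. We treat these as misprints and use the standard circuit equations.

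### A. Master, slave and observation times

More generally, let $\varphi_t$ be the complete flow of a locally Lipschitz vector field $F$ on $\mathbb R^d$. Let $H:\mathbb R^d\to\mathbb R$ be the observed variable, of class $C^1$. Let $\mu$ be an ergodic invariant probability measure with compact support. The master is $\varphi_t p$, with $p$ drawn from $\mu$.

A *schedule* is a sequence of distinct times with $|t_n|\to\infty$. The exact data are

$$
Y(p)=(Y_n(p))_{n\ge1},\qquad Y_n=H\circ\varphi_{t_n}.
$$

A *slave* is a copy of the model that is reset at observation times, using the data received so far, and runs freely in between. The resetting rule may depend on $\mu$. Nudging is one such rule.

We call the schedule *nonresonant* if

$$
\frac1N\sum_{n\le N}\int u\,(G\circ\varphi_{t_n})\,d\mu\longrightarrow\int u\,d\mu\int G\,d\mu
\quad\text{for all }u\in L^1(\mu),\ G\in L^\infty(\mu). \tag{2}
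$$

If $\mu$ is mixing, **every** schedule is nonresonant. By the mean ergodic theorem, the schedules $T_{\rm obs}\mathbb N$ and $T_{\rm obs}\mathbb Z$, in order of increasing modulus, are nonresonant whenever $\varphi_{T_{\rm obs}}$ is ergodic. For any ergodic $\mu$, this holds for all but countably many $T_{\rm obs}$ [20].

### B. Hypotheses

Put $H_0=H$ and $H_{j+1}=dH_j\cdot F$, so that $H_j$ is the $j$th time derivative of the signal.

- **(H1)** Each $\varphi_t$ is $C^1$, and $D\varphi_{\pm1}$ are $\alpha$-Hölder on bounded sets for some $\alpha\in(0,1]$.
- **(H2)** The measure $\mu$ is not carried by an equilibrium or a periodic orbit. Its Lyapunov exponents $\lambda_1>\dots>\lambda_d$ are simple.
- **(H3)** There is an open set $\Omega$ of full measure on which $F$ and $H$ are $C^\infty$. For some $m$, the map $J=(H_0,\dots,H_m)$ embeds $\Omega$ in $\mathbb R^{m+1}$.

Hypothesis (H3) is the usual differential observability in continuous time [21], required only off a null set. Under (H2), the Oseledets spaces $E_i$ are lines, and the one with exponent zero is spanned by $F$. Write $\Lambda$ for the sum of the positive exponents and $\kappa$ for the smallest modulus of a negative exponent.

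We call $\mu$ *chaotic* if $\lambda_1>0$ and $\mu$ is not carried by an equilibrium or a periodic orbit.

**Proposition.** *For model (1), every chaotic $\mu$ and each $H\in\{x,y,z\}$, hypotheses (H1)–(H3) hold and $\Lambda<\kappa$.*

*Proof of (H1).* Fix a switching plane $x=x_0$. Put $u=x-x_0$ and $v=a(y-x_0)-g(x_0)$. Along a trajectory, $\dot u=v-k(t)u$ with $k$ bounded and measurable.

The quantities $u,v,\dot v,\ddot v$ are continuous functions of the state. They vanish together only at an equilibrium on the plane. Nonzero equilibria satisfy $g(x)/x=-a/(1+ar')\approx-0.902$, whereas $g(x_0)/x_0$ is $-1$ or about $-0.673$. So they never vanish together. Hence, uniformly on bounded sets, one of the four stays bounded away from zero on each sufficiently short time interval.

Suppose that $|u|\le\varepsilon$ on a subset of such an interval of length greater than $8h$. Choose eight points of that subset spaced at least $h$ apart. Apply the mean value theorem on disjoint consecutive pairs, first to $u\exp\int k$, then to $v$, then to $\dot v$. This gives points where

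$$
|v|\le C\varepsilon/h,\qquad |\dot v|\le C\varepsilon/h^2,\qquad |\ddot v|\le C\varepsilon/h^3.
$$

Therefore $h^3\le C\varepsilon$. In a bounded time interval, a trajectory thus spends time $O(\varepsilon^{1/3})$ within $\varepsilon$ of the planes. In particular, the planes are $\mu$-null.

Two trajectories starting $\varepsilon$ apart consequently lie in the same linear region except for a time $O(\varepsilon^{1/3})$. Outside this set of times, their variational equations agree with each other and with the linear equation for their difference. Gronwall's inequality gives (H1) with $\alpha=1/3$.

*Proof of (H2) and $\Lambda<\kappa$.* In region $i$, put $\xi_i=a+g'$. Its values are about $-0.036$, $0.327$ and $10.96$. The divergence of (1) is $-(\xi_i+\sigma a+cr')<-0.08$, so the exponents have negative sum. One is positive and one is zero, so the third is less than $-\lambda_1$.

*Proof of (H3).* In region $i$ the system is $\dot X=A_i(X-P_i)$, with characteristic polynomial

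$$
\chi_i(s)=(s+\xi_i)\pi(s)-\sigma a^2(s+cr'),\qquad \pi(s)=(s+\sigma a)(s+cr')+\sigma c.
$$

We use four facts.

- We have $\chi_i(0)\ne0$, because $\xi_i\ne a^2r'/(1+ar')\approx0.062$.
- Different slopes give coprime polynomials. A common root would have $\pi(s)=0$ and $s=-cr'$, but $\pi(-cr')=\sigma c$.
- Mirror regions have opposite points $P_i$. These are nonzero multiples of $(1+ar',\,ar',\,-a)$, so $H(P_i)\neq0$.
- No eigenvector of $A_i$ has a zero coordinate. For $x$ and $z$ this follows from the tridiagonal form. For $y$ it would require $\xi_i=cr'\approx0.055$.

Take $m=6$. By the last fact, the restriction of $J$ to region $i$ extends to an injective affine map $J_i$ on $\mathbb R^3$.

Suppose that $J_i(X)=J_j(X')$ with $i\ne j$. The difference of the corresponding signals of the two affine systems is annihilated by the seventh-order operator $\partial_t\chi_i(\partial_t)\chi_j(\partial_t)$ and has zero initial data. So the signals equal a common function $f$.

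For mirror regions this is impossible, since $\chi_i(\partial_t)f$ would equal both of $\pm\chi_i(0)H(P_i)$. For other pairs, coprimality gives $\dot f=0$, so $X=P_i$.

Let $\Omega$ be the complement of the planes and the equilibria. The $J$-image of its part in region $i$ avoids the closed sets $J_j(\mathbb R^3)$, $j\ne i$. Hence $J$ embeds $\Omega$. ∎

## III. Results

### A. Synchronization from exact observations

**Theorem 1.** *Assume (H1)–(H3) and let the schedule be nonresonant. Suppose that either*

- *(a) $t_n$ increases to $+\infty$ and $\Lambda<\kappa$, or*
- *(b) the schedule is unbounded both above and below.*

*Then the following hold.*

1. *The map $Y$ is injective on a set of full measure.*
2. *For every $\eta>0$ there are a compact set $\mathcal K\subset\operatorname{supp}\mu$ with $\mu(\mathcal K)>1-\eta$ and constants $N,C$ such that*
$$
|p-p'|\le C\max_{n\le N}|Y_n(p)-Y_n(p')|\qquad(p,p'\in\mathcal K). \tag{3}
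$$
3. *In case (a), there is a slave that almost surely coincides with the master after finitely many observations.*

**Corollary 2.** *Let $\mu$ be a chaotic measure of (1), and observe any one of $x,y,z$. Conclusions 1–3 hold for $t_n=nT_{\rm obs}$, for all but countably many $T_{\rm obs}>0$. If $\mu$ is mixing, they hold for every sequence $t_n\uparrow\infty$.*

*They also hold for every sequence $t_n\uparrow\infty$ for the classical Lorenz attractor, with its physical measure and $H=x$.*

*Proof of the corollary.* For (1), apply the Proposition.

The physical measure of the Lorenz attractor is chaotic and mixing [22,23]. The divergence is negative, which gives (H2) and $\Lambda<\kappa$ as above. The vector field is smooth and may be cut off outside a large ball. The map $(x,\dot x,\ddot x)$ is a diffeomorphism on $\{x\ne0\}$. This set has full measure: by analyticity, a trajectory spending positive time in $\{x=0\}$ lies on the $z$-axis and tends to the origin. ∎

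The proof of the theorem uses two lemmas and the following remark. By Fubini's theorem and Lebesgue's density theorem, for a measurable set $A$ and almost every $p\in A$, the time $0$ is a density point of $\{s:\varphi_sp\in A\}$. Thus an identity valid on $A$ can be *differentiated along the flow* at almost every point of $A$, whenever both sides are differentiable along it. Null sets are discarded without comment.

**Lemma 3 (Lyapunov growth is visible).** *Let $\psi:A\to\mathbb R^d$ be measurable, with $\psi_*(\mu|_A)\ll\mu$. Let $v(p)\ne0$ be a measurable vector at $\psi p$ whose first nonzero Oseledets component has index $i$. Then*

$$
\frac1t\log\big|d(H\circ\varphi_t)(\psi p)\,v(p)\big|\to\lambda_i
$$

*in measure on $A$ as $t\to+\infty$. The same holds as $t\to-\infty$ if $i$ is the last nonzero component.*

*Proof.* Let $e_i(q)$ be a unit vector in $E_i(q)$, and put $g_i(q)=|dH(q)e_i(q)|$.

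Suppose that $g_i=0$ on a set of positive measure. At almost every point $q$ of that set, the zeros of the locally smooth function $s\mapsto d(H\circ\varphi_s)(q)e_i(q)$ accumulate at $0$. All its derivatives there, which are $dH_j(q)e_i(q)$, then vanish. This contradicts (H3). So $g_i>0$ almost everywhere.

By invariance and absolute continuity, the measure of $\{p\in A:g_i(\varphi_t\psi p)<\varepsilon\}$ tends to zero with $\varepsilon$, uniformly in $t$. The $i$th component of $v$ contributes a term of modulus $g_i(\varphi_t\psi p)\,e^{\lambda_it+o(|t|)}$. The other components are exponentially smaller than $e^{\lambda_i t}$. ∎

**Lemma 4 (dissipation).** *Suppose that $\Lambda<\kappa$. There is a set $\Gamma$ of full measure such that, for every $C^1$ curve $\gamma$ and almost every $s$ with $\gamma(s)\in\Gamma$, the vector $\gamma'(s)$ has no stable Oseledets component.*

*Proof.* By (H1), there is $M$ such that for $p,q\in\operatorname{supp}\mu$ and integers $j$,

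$$
|\varphi_jq-\varphi_jp|\le e^{M|j|}|q-p|,\qquad
|\varphi_jq-\varphi_jp-D\varphi_j(p)(q-p)|\le e^{M|j|}|q-p|^{1+\alpha}.
$$

Put $\delta=(\kappa-\Lambda)/(2d)$. Choose an integer $K$ with $M/K\le\alpha\delta/2$. Then choose $\varepsilon>0$ with

$$
4\varepsilon<\alpha\delta,\qquad (3dK+3)\varepsilon<(\kappa-\Lambda)/2.
$$

We use the Oseledets–Pesin reduction [24]. On an invariant set $\Gamma\subset\operatorname{supp}\mu$ of full measure, it gives measurable matrices $S(p)$, whose $i$th column spans $E_i(p)$, and a function $\ell\ge1$, with these properties:

- $\|S(p)^{\pm1}\|\le\ell(p)$ and $\ell(\varphi_{\pm1}p)\le e^\varepsilon\ell(p)$;
- $S(\varphi_1p)^{-1}D\varphi_1(p)S(p)$ is diagonal, and its $i$th entry has modulus between $e^{\lambda_i-\varepsilon}$ and $e^{\lambda_i+\varepsilon}$.

Fix $\ell_0$ and let $\Gamma_0=\{p\in\Gamma:\ell(p)\le\ell_0\}$. Take $n=KL$ with $L$ a large integer, and put $r=e^{-\delta n}$. Constants $C$ below do not depend on $n$.

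*Counting.* Divide $\varphi_{-n}\Gamma_0$ into at most $Cr^{-d}$ pieces of diameter at most $r$. Apply $\varphi_L$, subdivide each image into pieces of diameter at most $r$, and repeat until $K$ steps have been made.

At each step, the linearization error on a piece is at most $e^{ML}r^{1+\alpha}\le r$. The singular values of $D\varphi_L$ are at most $\ell_0^2e^{2\varepsilon n}e^{(\lambda_i+\varepsilon)L}$. So each piece produces at most $Ce^{\Lambda L+3d\varepsilon n}$ new ones. In the end, $\Gamma_0$ is divided into at most

$$
C\,e^{(\Lambda+d\delta+3dK\varepsilon)n} \tag{4}
$$

pieces. Two points $p,q$ of one piece satisfy $|\varphi_{-j}q-\varphi_{-j}p|\le e^{ML}r\le e^{-\delta n/2}$ for $0\le j\le n$.

*Backward growth.* For such a pair, put $u_j=S(\varphi_{-j}p)^{-1}(\varphi_{-j}q-\varphi_{-j}p)$. Then $u_{j+1}$ is a diagonal matrix times $u_j$, plus an error of size at most

$$
Ce^{2\varepsilon n-\alpha\delta n/2}|u_j|=o(1)|u_j|.
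$$

The diagonal entries have modulus at least $e^{\kappa-\varepsilon}$ on the stable part $u^{\rm s}$, and at most $e^\varepsilon$ on the rest. Hence, for large $n$, any fixed cone $|u-u^{\rm s}|\le C|u^{\rm s}|$ is preserved. Inside it, $|u^{\rm s}|$ grows by at least $e^{\kappa-2\varepsilon}$ per step. Since $|u_n|\le\ell_0e^{\varepsilon n}$, a vector $u_0$ in the cone satisfies

$$
|u_0^{\rm s}|\le \ell_0\,e^{-(\kappa-3\varepsilon)n}. \tag{5}
$$

*The curve.* Fix $\theta>0$ and a compact parameter interval. Let $Z$ be the set of $s$ in it for which $\gamma(s)\in\Gamma_0$ and the stable part of $S(\gamma(s))^{-1}\gamma'(s)$ has norm at least $2\theta$.

By uniform continuity of $\gamma'$, we can cut the interval into finitely many subintervals with the following property. If $s,s'\in Z$ lie in one of them, then $p=\gamma(s)$ and $q=\gamma(s')$ give $|u_0^{\rm s}|\ge\theta|s-s'|$ and $|u_0|\le C|s-s'|$.

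By (5), each piece accounts for a length at most $Ce^{-(\kappa-3\varepsilon)n}$ of $Z$. By (4),

$$
|Z|\le C\exp\big[(\Lambda+d\delta+3dK\varepsilon+3\varepsilon-\kappa)n\big]\to0.
$$

A countable union over $\ell_0$, $\theta$ and the intervals completes the proof. ∎

**Proof of Theorem 1.**

*Step 1: the data give local coordinates.* At almost every $p$, the covectors $dY_n(p)$ span $(\mathbb R^d)^*$. Otherwise we could choose a measurable nonzero vector in their common kernel on a set of positive measure. This contradicts Lemma 3, with $\psi$ the identity.

So a set of full measure is covered by countably many open sets $U$, on each of which some $d$ of the $Y_n$ form a $C^1$ chart.

*Step 2: an ambiguity gives a $C^1$ map.* Suppose that conclusion 1 fails. Disintegrate $\mu$ over $Y$, and draw $p,p'$ independently from the same conditional measure. Each point has law $\mu$, and $Y(p)=Y(p')$. The conditional measures are not almost all point masses. So for some $U$, the event $\{p'\in U,\ p'\ne p\}$ has positive probability.

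Let $W$ be the $d$-tuple of observations that is a chart on $U$. On this event, $p'=\psi(p)$, where $\psi=(W|_U)^{-1}\circ W$ is $C^1$ on an open set. Both marginals of the restricted law are dominated by $\mu$. Let $A$ be the set where the first marginal has positive density. Then $\mu(A)>0$, $\psi_*(\mu|_A)\ll\mu$, and

$$
\psi p\ne p,\qquad H(\varphi_{t_n}p)=H(\varphi_{t_n}\psi p)\qquad(p\in A,\ n\ge1). \tag{6}
$$

*Step 3: $\psi$ preserves the flow direction.* Put $w(p)=D\psi(p)F(p)$. Differentiating (6) along the flow gives

$$
H_1(\varphi_{t_n}p)=d(H\circ\varphi_{t_n})(\psi p)\,w(p). \tag{7}
$$

The left side is bounded. By Lemma 3, along a subsequence with $t_n\to+\infty$, the vector $w(p)$ has no unstable component at $\psi p$.

In case (b), a subsequence with $t_n\to-\infty$ excludes stable components in the same way.

In case (a), suppose that $w$ has a stable component on a set $B\subset A$ of positive measure. We may assume that $\psi B\subset\Gamma$. Choose $p\in B$ for which $0$ is a density point of $\{s:\varphi_sp\in B\}$. The curve $\gamma(s)=\psi(\varphi_sp)$ has velocity $w(\varphi_sp)$, and so contradicts Lemma 4.

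In both cases, $w(p)=\omega(p)F(\psi p)$ for a measurable scalar function $\omega$. Equation (7) becomes

$$
H_1(\varphi_{t_n}p)=\omega(p)\,H_1(\varphi_{t_n}\psi p). \tag{8}
$$

*Step 4: $\psi$ preserves the speed.* First, $\int|H_1|\,d\mu>0$. Otherwise differentiation along the flow would give $H_j=0$ for all $j\ge1$. Then $DJ\cdot F=0$ almost everywhere, contrary to (H2) and (H3).

Suppose that $|\omega|\ge1+\varepsilon$ on a set $B\subset A$ of positive measure. Take absolute values in (8), integrate over $B$, and average over $n$. Apply (2) with $u=1_B$ on the left, and with $u$ the density of $\psi_*(\mu|_B)$ on the right. Both functions have integral $\mu(B)$, so

$$
\mu(B)\int|H_1|\,d\mu\ge(1+\varepsilon)\,\mu(B)\int|H_1|\,d\mu.
$$

This is impossible. The case $|\omega|\le1-\varepsilon$ is excluded in the same way. After shrinking $A$, we may therefore assume that $\omega$ is a constant, equal to $1$ or $-1$.

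*Step 5: all derivatives agree.* Now $D\psi\,F=\omega\,F\circ\psi$ on $A$. Repeated differentiation of (6) along the flow gives

$$
H_j(\varphi_{t_n}p)=\omega^jH_j(\varphi_{t_n}\psi p)\qquad(p\in A,\ j\ge0,\ n\ge1). \tag{9}
$$

Each differentiation uses only first derivatives of $\psi$ and $\varphi_{t_n}$, together with the smoothness of $H_j$ on $\Omega$. If $\omega=1$, injectivity of $J$ gives $\psi p=p$, contradicting (6).

*Step 6: time reversal is impossible.* Let $\omega=-1$. Let $R$ change the signs of the odd-indexed coordinates of $\mathbb R^{m+1}$. Define $\rho=J^{-1}\circ R\circ J$ wherever this makes sense. By (9),

$$
\rho\circ\varphi_{t_n}=\varphi_{t_n}\circ\psi\quad\text{on }A. \tag{10}
$$

Taking indicator functions in (2) gives the following principle:

$(*)$ If $\mu(B)>0$, a measurable set containing every $\varphi_{t_n}B$ has full measure.

By (9) and $(*)$, $\rho$ is defined almost everywhere, and $H_j\circ\rho=(-1)^jH_j$ almost everywhere for every $j$.

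Fix a typical $q$. The continuous curve $RJ(\varphi_sq)$ lies in $J(\Omega)$ at $s=0$ and for almost every $s$. Since $J(\Omega)$ is an embedded submanifold, it is locally closed. The curve therefore lies in it for all small $s$, and $\zeta(s)=\rho(\varphi_sq)$ is smooth there. For almost every small $s$ and all $j\le m$,

$$
\frac{d}{ds}H_j(\zeta)=(-1)^jH_{j+1}(\varphi_sq)=-H_{j+1}(\zeta).
$$

As $DJ$ is injective, $\dot\zeta=-F(\zeta)$. Thus

$$
\rho(\varphi_sq)=\varphi_{-s}\,\rho(q) \tag{11}
$$

for $|s|<s_0(q)$, where $s_0>0$ is measurable.

We next extend (11) to all times. For each sufficiently small $s$, the set

$$
A_s=\{p\in A\cap\varphi_{-s}A:\ |s|<s_0(\varphi_{t_1}p)\}
$$

has positive measure. Equations (10) with $n=1$ and (11) give $\psi\varphi_sp=\varphi_{-s}\psi p$ on $A_s$. Using (10) again, we see that (11) holds on every $\varphi_{t_n}A_s$. By $(*)$, it holds almost everywhere for this $s$. Iteration shows that it holds almost everywhere for each real $s$.

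Combining this with (10) gives $\varphi_{2t_n}\psi p=\rho(p)$ on $A$, for every $n$. Since $t_1\ne t_2$, the point $\psi p$ is periodic or fixed. But $\psi_*(\mu|_A)\ll\mu$, and such points form a null set by (H2) and ergodicity. This contradiction proves conclusion 1.

*Step 7: finitely many observations suffice.* Choose a compact $\mathcal K\subset\operatorname{supp}\mu$ of measure greater than $1-\eta$, on which $Y$ is injective and the $dY_n$ span. Finitely many bi-Lipschitz charts from Step 1 give (3) for sufficiently close pairs. The remaining pairs form a compact set, covered by the open sets $\{Y_n(p)\ne Y_n(p')\}$. A finite subcover gives (3) for them too. This proves conclusion 2.

For conclusion 3, choose such sets $\mathcal K_1\subset\mathcal K_2\subset\cdots$ with measures tending to one. After each observation, find the least $j$, if any, for which a point of $\mathcal K_j$ fits all the data so far. Put the slave on the trajectory of such a point.

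If the true $p$ lies in $\mathcal K_j$, the chosen point also lies in $\mathcal K_j$. By (3), it equals $p$ from the $N(\mathcal K_j)$th observation onward. ∎

### B. Synchronization and prediction from noisy observations

Now let each observation carry an arbitrary error of size at most $D$. On any schedule covered by Theorem 1, choose a point of $\mathcal K$ that minimizes the largest misfit to the first $N$ observations. By (3), it lies within $2CD$ of the truth whenever $p\in\mathcal K$.

For periodic observations this estimate can be maintained indefinitely. The condition $\Lambda<\kappa$ is not needed.

**Theorem 5.** *Assume (H1)–(H3), and let $\varphi_{T_{\rm obs}}$ be ergodic. Fix $\eta>0$ and a forecast horizon $t_{fh}\ge T_{\rm obs}$. There are a constant $C'$ and a slave using a fixed number of recent observations with the following property.*

*For almost every master and every $D\ge0$, the forecast issued at an observation time has error at most $C'D$ throughout the horizon $t_{fh}$, for a fraction at least $1-\eta$ of the observation times in the long run. The long-time RMS synchronization error is at most*

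$$
\big(C'^2D^2+\eta\,\operatorname{diam}(\operatorname{supp}\mu)^2\big)^{1/2}.
$$

*In particular, the best attainable RMS error tends to zero with $D$.*

*Proof.* Write $T=T_{\rm obs}$. Case (b) of Theorem 1 gives $\mathcal K,N,C$ such that (3) holds with the times $jT$, $|j|\le N$.

At time $(n+N)T$, choose $\hat p\in\mathcal K$ minimizing the largest difference between $H(\varphi_{jT}\hat p)$ and the observation at time $(n+j)T$, over $|j|\le N$. Reset the slave to $\varphi_{NT}\hat p$.

If $\varphi_{nT}p\in\mathcal K$, the minimal misfit is at most $D$. Hence $|\hat p-\varphi_{nT}p|\le2CD$. The flow is uniformly Lipschitz on $\operatorname{supp}\mu$ over times up to $NT+t_{fh}$, which gives the bound $C'D$.

By the ergodic theorem, this happens for a fraction $\mu(\mathcal K)>1-\eta$ of the indices $n$. For the other indices, both slave and master lie in $\operatorname{supp}\mu$. ∎

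## IV. Conclusion

The threshold $t_\lambda/7$ and the failure of $z$-coupling reported in [1] are properties of the nudging rule. In a chaotic regime of the Chua model, each of $x,y,z$ permits synchronization at observational periods that are arbitrarily many Lyapunov times long. In a mixing regime no schedule fails, not even $t_n=2^{2^n}$. For the Lorenz attractor observed through $x$, this holds with no unproved assumption.

The results have three limits. First, they are almost sure statements, and this cannot be avoided. If the period of a periodic orbit divides $T_{\rm obs}$, any two of its points with the same value of $H$ give the same data.

Second, chaos of (1) at the parameters of [1] is a numerical finding of that paper, and we use it as a hypothesis. We have not proved mixing there. Without mixing, the theorem does not decide whether a particular period is among the countably many possible exceptions.

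Third, our slaves use the invariant measure and a global minimization, and the proof gives no bounds on $N$ or $C$. Finding such bounds in terms of the gaps, and efficient filters that attain them, remains open.
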